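\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ine}{\operatorname{Ine}}
\newcommand{\Num}{\operatorname{Num}}
\newcommand{\Km}{\operatorname{Km}}

\title[Real forms of blown-up Enriques surfaces]{Explicit blow-ups of Enriques surfaces\\ with infinitely many real forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

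\begin{document}

\begin{abstract}
Dinh, Gachet, Lin, Oguiso, Wang and Yu proved that the blow-up of an Enriques surface at one point can have infinitely many real forms and a non-finitely generated automorphism group. We give a short proof based on the equation $x+a/x+y+b/y+z+c/z=d$. The automorphisms we need are given by formulas, and no elliptic fibration is used. A change of variables shows that the proof covers the original examples.
\end{abstract}

\maketitle

\section{Introduction}

A real form of a complex variety $V$ is a variety over $\R$ whose complexification is isomorphic to $V$. Lesieutre~\cite{Le18} discovered that a smooth projective variety can have infinitely many real forms, and that its automorphism group can be discrete without being finitely generated. Dinh--Oguiso~\cite{DO19} found surfaces with both properties, and Dinh--Oguiso--Yu~\cite{DOY23} obtained such a surface by blowing up a single point of a K3 surface. Non-finitely generated automorphism groups also occur for Enriques surfaces blown up more than once~\cite{KO19,Wa21}.

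This paper gives a new proof of the following theorem, which settled a question of Kondo.

\begin{theorem}[Dinh--Gachet--Lin--Oguiso--Wang--Yu {\cite[Theorem 1.8]{DGLOWY}}]\label{thm-intro}
There exist an Enriques surface $S$ and a point $A\in S$ such that the blow-up $Y$ of $S$ at $A$ has the following properties.
\begin{enumerate}
\item The real forms of $Y$ fall into infinitely many isomorphism classes.
\item The group $\Aut(Y)$ has no finite generating set.
\end{enumerate}
\end{theorem}

\subsection{The construction}

One may take for $S$ the quotient of the K3 surface
\[
x+\frac3x+y+\frac2y+z+\frac1z=0
\]
by $(x,y,z)\mapsto(3/x,2/y,1/z)$, and for $A$ a very general real point of the line $C=\{y=z=\infty\}$. Theorem~\ref{thm-main} treats a family containing this example.

We write down an involution $\psi$ of $S$ which fixes $C$ pointwise, and an automorphism $f$ which acts on $C$ by $x\mapsto 2x/3$. Twisting complex conjugation by $\psi$ gives a real form of $S$ with finitely many automorphisms. Its blow-ups at the real points $f^n(A)$ are all real forms of $Y$, and this yields~(1). We obtain~(2) from the derivatives of $\psi$ and $f$ along $C$.

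\subsection{Relation to earlier work}

The general plan is that of \cite{Le18,DO19,DOY23,DGLOWY}: blow up a very general point of a rational curve, conjugate an involution by a dilation of that curve, and get finiteness from a fixed curve of genus at least two. Detecting non-finite generation in an additive group goes back to~\cite{Le18}. Our homomorphism $g\mapsto P_g$ in \S\ref{ssec-nfg} is the first order analogue of the jet homomorphism which Dinh--Oguiso--Yu--Zhou \cite[Section 3]{DOYZ26} use for a rational surface. The equation we work with deforms the pencil of Peters--Stienstra~\cite{PS89}.

What we simplify is the geometry needed to carry out this plan. In~\cite{DGLOWY}, the two automorphisms come from two Jacobian fibrations on a Kummer surface $\Km(E\times F)$. Their descent to the Enriques surface is proved with torsion sections. The dilation factor is shown to be transcendental by specializing to $E=F$, and the fixed curve is found from Oguiso's classification of Jacobian fibrations~\cite{Og89}. Here these three steps become a substitution, a first order expansion and the discriminant of a quadratic equation. We also need no information on the full automorphism group or the Picard number of the K3 cover, so no non-isogeny or transcendence assumption is imposed on the parameters of the surface.

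Sections~\ref{sec-surface} and~\ref{sec-main} contain the whole proof of Theorem~\ref{thm-intro}. Section~\ref{sec-Mukai} serves only to recover the more precise statement \cite[Theorem 6.4]{DGLOWY}, which concerns Mukai's Enriques surfaces. The finiteness criteria in the first half of~\cite{DGLOWY} are independent of these results, and we do not discuss them.

\medskip\noindent
{\bf Notation and convention.}
Varieties are defined over $\C$, and we use \cite{BHPV04} for the basic theory of surfaces. A real structure is an anti-holomorphic involution. By Galois descent \cite[III.1]{Se02}, isomorphism classes of real forms of a projective variety $V$ correspond to real structures on $V$ up to conjugation by $\Aut(V)$.

Let $S$ be an Enriques surface. For a curve $C\subset S$, we write $\Ine(S,C)$ for the group of automorphisms fixing $C$ pointwise. The lattice $\Num(S)$ of divisors modulo numerical equivalence has rank $10$. Holomorphic and anti-holomorphic automorphisms act on it by taking images of curves. We use two standard facts.
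\begin{enumerate}
\item[(F1)] The kernel $\Aut_{\rm nt}(S)$ of the action of $\Aut(S)$ on $\Num(S)$ is finite. This follows from $H^0(S,T_S)=0$ and the Fujiki--Lieberman theorem \cite{Fu78,Li78} that the stabilizer of an ample class has finitely many components. Consequently $\Aut(S)$ is countable. Moreover, any class of positive square has finite stabilizer, since its orthogonal complement is negative definite.
\item[(F2)] The action of $\Aut(S)$ on $H^0(S,2K_S)\simeq\C$ has finite image \cite[Theorem 14.10]{Ue75}.
\end{enumerate}

\section{A family of Enriques surfaces}\label{sec-surface}

Fix $a,b,c\in\R^\times$ and $d\in\R$, together with complex square roots $\alpha,\beta,\gamma$ of $a,b,c$.

\begin{assumption}\label{ass}\hfill
\begin{enumerate}
\item $d\neq\pm2\alpha\pm2\beta\pm2\gamma$ for every choice of signs.
\item $b\neq c$.
\item The number $r:=b/a$ is not an algebraic integer.
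\end{enumerate}
\end{assumption}

For instance, $(a,b,c,d)=(3,2,1,0)$ satisfies these conditions. They are in force throughout Sections~\ref{sec-surface} and~\ref{sec-main}, although \S\ref{ssec-surface} uses only the first one.

\subsection{The surface and its real structure}\label{ssec-surface}

Consider the equation
\begin{equation}\label{eq-X}
x+\frac ax+y+\frac by+z+\frac cz=d.
\end{equation}
Clearing denominators, we get the hypersurface $\overline X\subset(\P^1)^3$ of tridegree $(2,2,2)$ defined by
\[
\Phi:=(x^2+a)yz+(y^2+b)xz+(z^2+c)xy-dxyz=0.
\]
It is preserved by the three commuting involutions
\[
\iota_x:x\mapsto a/x,\qquad \iota_y:y\mapsto b/y,\qquad \iota_z:z\mapsto c/z,
\]
each of which leaves the other two coordinates unchanged. Put $\epsilon:=\iota_x\iota_y\iota_z$. We view the eight points of $\{0,\infty\}^3$ as the vertices of a cube. Its edges are the twelve lines on which two of the coordinates are constant with values in $\{0,\infty\}$.

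\begin{lemma}\label{lem-Enriques}
The surface $\overline X$ contains the twelve edges, has nodes at the eight vertices, and is smooth elsewhere. Its minimal resolution $X$ is a K3 surface on which $\epsilon$ acts freely. Thus $S:=X/\langle\epsilon\rangle$ is an Enriques surface.
\end{lemma}

\begin{proof}
Thanks to $\iota_x,\iota_y,\iota_z$, it is enough to check the first statement in the chart $\C^3$. Differentiating \eqref{eq-X} shows that a singular point with $xyz\ne0$ would be one of the points $(\pm\alpha,\pm\beta,\pm\gamma)$. None of these lies on $\overline X$, by Assumption~\ref{ass}~(1). The set $\{\Phi=xyz=0\}$ is the union of the three axes. At $(x,0,0)$ we have $\partial\Phi/\partial y=cx$, and similarly on the other axes, so the origin is the only singular point. It is a node, because the quadratic form $ayz+bxz+cxy$ is non-degenerate.

As an ample anticanonical divisor of $(\P^1)^3$, the surface $\overline X$ is connected, has trivial canonical sheaf, and satisfies $H^1(\overline X,\mathcal O)=0$. Hence $X$ is a K3 surface. Finally, the fixed points of $\epsilon$ in $(\P^1)^3$ are again the points $(\pm\alpha,\pm\beta,\pm\gamma)$.
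\end{proof}

Complex conjugation of $x,y,z$ induces a real structure $\sigma$ on $S$.

\begin{lemma}\label{lem-sigma}
The action of $\sigma$ on $\Num(S)$ is trivial.
\end{lemma}

\begin{proof}
On $X$, the twelve edges become disjoint, and each meets the exceptional curves over its two vertices transversally at one point. The involution $\epsilon$ acts on the cube as the antipodal map. So these twenty curves give ten $(-2)$-curves on $S$, all preserved by $\sigma$ and indexed by the vertices and edges of a tetrahedron. Call them $V_i$ and $L_{ij}=L_{ji}$, where $1\le i\ne j\le4$. Then $V_i\cdot L_{ij}=1$, and all other pairs of distinct curves are disjoint.

The four classes $M_i:=2V_i+\sum_{j\neq i}L_{ij}$ are orthogonal to the six curves $L_{jk}$. They satisfy $M_i^2=-2$ and $M_i\cdot M_j=2$ for $i\ne j$, so their Gram matrix has eigenvalues $4,-4,-4,-4$. The ten curves therefore span $\Num(S)\otimes\Q$.
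\end{proof}

These ten curves form the configuration called $10A$ by Mukai--Ohashi~\cite{MO15}, who also note that it has full rank.

\subsection{Two automorphisms}\label{ssec-aut}

Set $q:=yz$ and $h(x):=d-x-a/x$. Then \eqref{eq-X} reads
\begin{equation}\label{eq-Xq}
\frac{q+b}{y}+\frac{q+c}{z}=h(x).
\end{equation}
The birational involution
\[
\psi(x,y,z):=\Bigl(x,\ z\,\frac{yz+b}{yz+c},\ y\,\frac{yz+c}{yz+b}\Bigr)
\]
preserves $x$ and $q$, and exchanges the two terms on the left of \eqref{eq-Xq}. It is thus a birational self-map of the K3 surface $X$, hence an automorphism. It commutes with $\epsilon$, since $\psi\epsilon$ and $\epsilon\psi$ both send $(x,y,z)$ to
\[
\Bigl(\frac ax,\ \frac{b(q+c)}{z(q+b)},\ \frac{c(q+b)}{y(q+c)}\Bigr).
\]
By symmetry,
\[
\phi(x,y,z):=\Bigl(y\,\frac{xy+a}{xy+b},\ x\,\frac{xy+b}{xy+a},\ z\Bigr)
\]
is also an involution of $X$ commuting with $\epsilon$. (Maps of this shape are known as Yang--Baxter maps; see~\cite{PSTV10}.) Define
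\[
f:=\phi\circ\iota_y\circ\phi\circ\iota_x.
\]
Both $\psi$ and $f$ descend to $S$, where we denote them by the same letters. They commute with $\sigma$, as their coefficients are real.

Let $C\subset X$ be the edge $\{y=z=\infty\}$. It is disjoint from $\epsilon(C)$, so we identify a neighborhood of $C$ with its image in $S$. With $u:=1/z$ and $v:=1/y$, equation \eqref{eq-X} becomes
\[
u+v+uv\,(bv+cu-h(x))=0.
\]
Hence $(x,u)$ are local coordinates along $C\setminus\{x=0,\infty\}$, in which $C=\{u=0\}$ and $v=-u+O(u^2)$. We write $\equiv$ for equality modulo $u^2$.

\begin{lemma}\label{lem-jets}
The automorphisms $\psi$ and $f$ preserve $C$, and
\[
\psi(x,u)\equiv(x,-u),\qquad f(x,u)\equiv\bigl(rx+Q(x)u,\ u\bigr),
\]
where $Q(x):=(b-a)(1+rx^2/a)$.
\end{lemma}

\begin{proof}
The map $\psi$ preserves $x$ and sends $u$ to $v(1+buv)/(1+cuv)\equiv-u$.

The four factors of $f$ preserve $u$. Put $k:=a-b$. Along $C$, the first coordinate of $\phi$ has a pole, and the second one is
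\[
x\,\frac{x+bv}{x+av}\equiv x+ku.
\]
So $\phi$ maps $C$ to the edge $C':=\{x=z=\infty\}$, along which $(y,u)$ are local coordinates. As $\phi$ is an involution, it is given near $C'$ by $(y,u)\mapsto(y-ku,u)$ modulo $u^2$. Applying $\iota_x,\phi,\iota_y,\phi$ in turn, we find that the first coordinate of $f$ is, modulo $u^2$,
\[
\frac{b}{a/x+ku}-ku\equiv rx-k\Bigl(1+\frac{rx^2}{a}\Bigr)u.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem-Gamma}
The involution $\psi$ fixes pointwise an irreducible curve $\Gamma\subset S$ with $\Gamma^2>0$.
\end{lemma}

\begin{proof}
Consider the curve $B\subset\C^\times\times\C$ with coordinates $(x,q)$ and equation
\[
4(q+b)(q+c)=h(x)^2q.
\]
Where $h(x)\ne0$, set $y:=2(q+b)/h(x)$ and $z:=2(q+c)/h(x)$. Then $yz=q$, equation \eqref{eq-Xq} holds, and $\psi$ fixes $(x,y,z)$. Thus $B$ is birational to a curve in $X$ fixed pointwise by $\psi$.

The equation of $B$ is quadratic in $q$, with discriminant
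\[
\bigl(h(x)^2-4b-4c\bigr)^2-64bc=\prod_{e=\pm2\beta\pm2\gamma}\bigl(h(x)-e\bigr).
\]
The four values of $e$ are distinct because $b\neq c$. Each equation $h(x)=e$ has two distinct roots in $\C^\times$, because $(d-e)^2\ne4a$. So $x^4$ times the discriminant is a polynomial of degree $8$ with simple roots, and $B$ is irreducible of geometric genus $3$. Since $X\to S$ is \'etale, the image $\Gamma$ of this curve in $S$ has geometric genus at least $2$. By adjunction, $\Gamma^2=2p_a(\Gamma)-2>0$.
\end{proof}

\section{Blow-ups with infinitely many real forms}\label{sec-main}

Theorem~\ref{thm-intro} is a consequence of the following statement.

\begin{theorem}\label{thm-main}
Let $A\in C\subset S$ be a point with $x(A)\in\R^\times$, and let $Y$ be the blow-up of $S$ at $A$.
\begin{enumerate}
\item The surface $Y$ has infinitely many pairwise non-isomorphic real forms.
\item The group $\Aut(Y)$ is not finitely generated, provided that
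\begin{equation}\label{eq-general}
\{g\in\Aut(S)\mid g(A)=A\}=\Ine(S,C).
\end{equation}
This condition holds for all but countably many $A$.
\end{enumerate}
\end{theorem}

The only bicanonical divisor on a one-point blow-up of $S$ is twice the exceptional curve. Hence the isomorphisms from the blow-up at a point $A$ to the blow-up at a point $A'$ are exactly the lifts of the automorphisms of $S$ sending $A$ to $A'$. We use this in both parts of the proof.

\subsection{Real forms}

Since $\psi$ is an involution commuting with $\sigma$, the map $\tau:=\sigma\psi$ is a real structure on $S$.

\begin{lemma}\label{lem-finite}
The group $H:=\{g\in\Aut(S)\mid g\tau=\tau g\}$ is finite.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem-sigma}, $\tau$ and $\psi$ have the same action on $\Num(S)$. So for every $g\in H$, the involution $g\psi g^{-1}$ lies in the finite set $\psi\Aut_{\rm nt}(S)$. This involution fixes $g(\Gamma)$ pointwise, and a non-trivial automorphism fixes only finitely many curves pointwise. The $H$-orbit of $\Gamma$ is therefore finite. The stabilizer of $\Gamma$ is finite too, by Lemma~\ref{lem-Gamma} and (F1).
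\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main} (1)]
For $n\in\Z$, the point $A_n:=f^n(A)\in C$ has coordinate $r^nx(A)$. These points are distinct, as $r$ is real and $r\neq\pm1$. They are fixed by $\sigma$ and $\psi$, hence by $\tau$. So $\tau$ lifts to a real structure $\tau_n$ on the blow-up $Y_n$ of $S$ at $A_n$. Since $f^n$ induces an isomorphism $Y\simeq Y_n$, each pair $(Y_n,\tau_n)$ defines a real form of $Y$.

An isomorphism $(Y_n,\tau_n)\simeq(Y_m,\tau_m)$ descends to an element of $H$ sending $A_n$ to $A_m$. Thus each isomorphism class contains at most $|H|$ of these real forms, and we conclude by Lemma~\ref{lem-finite}.
\end{proof}

\subsection{Non-finite generation}\label{ssec-nfg}

\begin{proof}[Proof of Theorem~\ref{thm-main} (2)]
Put $G:=\Ine(S,C)$. The group $\Aut(S)$ is countable, and an element outside $G$ fixes only finitely many points of $C$. So \eqref{eq-general} holds for all but countably many $A$. When it holds, $\Aut(Y)\simeq G$. It remains to show that $G$ is not finitely generated.

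Every $g\in G$ has an expansion
\[
g(x,u)\equiv\bigl(x+P_g(x)u,\ \chi_g(x)u\bigr),
\]
with $P_g$ and $\chi_g$ holomorphic on $\C^\times$. The function $\chi_g$ is the Jacobian determinant of $g$ along $C$. As $2K_S$ is trivial, $\chi_g^2$ is the scalar by which $g$ acts on $H^0(S,2K_S)$. So $\chi_g$ is constant, and the subgroup $G_1:=\{g\in G\mid\chi_g=1\}$ has finite index by (F2). On $G_1$, the map $g\mapsto P_g$ is a homomorphism to the additive group of holomorphic functions on $\C^\times$.

Set
\[
g_0:=f^{-1}\psi f\psi,\qquad g_{n+1}:=f^{-1}g_nf\quad(n\geq0).
\]
By Lemma~\ref{lem-jets}, these elements belong to $G_1$. Comparing the first coordinates in $fg_0=\psi f\psi$ and in $fg_{n+1}=g_nf$ gives
\[
rP_{g_0}(x)+Q(x)=-Q(x),\qquad rP_{g_{n+1}}(x)+Q(x)=Q(x)+P_{g_n}(rx).
\]
Therefore
\[
P_{g_n}(x)=2(a-b)\Bigl(\frac1{r^{n+1}}+\frac{r^n}{a}\,x^2\Bigr).
\]

Suppose that $G$ is finitely generated. Then so is $G_1$, and so is its abelian image under $g\mapsto P_g$. Hence the subgroup generated by the polynomials $P_{g_n}$ is finitely generated. Taking the coefficient of $x^2$ and using $a\neq b$, we see that $\Z[r]$ is a finitely generated abelian group. This makes $r$ an algebraic integer, contrary to Assumption~\ref{ass}~(3).
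\end{proof}

\begin{remark}
Part (1) requires no genericity of $A$. For example, $(a,b,c,d)=(3,2,1,0)$ and $x(A)=1$ give a surface defined over $\Q$ with infinitely many real forms. We do not claim that (2) holds for this point.
\end{remark}

\section{Comparison with Mukai's Enriques surfaces}\label{sec-Mukai}

We now show that the surfaces of~\cite{DGLOWY} belong to our family. Let $s,t\in\R\setminus\{0,1\}$ be distinct, and let $X':=\Km(E\times F)$, where
\[
E:\ \eta^2=\xi(\xi-1)(\xi-s),\qquad F:\ \eta'^2=\xi'(\xi'-1)(\xi'-t).
\]
The fibers of $\xi:X'\to\P^1$ over $0,1,s,\infty$ and those of $\xi':X'\to\P^1$ over $0,1,t,\infty$ are respectively
\[
2F_j+\sum_{i=0}^3C_{ij}\quad(j=0,1,2,3),\qquad 2E_i+\sum_{j=0}^3C_{ij}\quad(i=0,1,2,3),
\]
where the $C_{ij}$ are the sixteen exceptional curves. Mukai \cite[Section 2]{Mu10} constructs a fixed point free involution $\epsilon'$ of $X'$ which exchanges $E_i$ with $F_i$, and $C_{ij}$ with $C_{ji}$ for $i\neq j$. The examples of~\cite{DGLOWY} are blow-ups of $X'/\langle\epsilon'\rangle$ at a real point of the common image $D_{23}$ of $C_{23}$ and $C_{32}$.

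\begin{proposition}\label{prop-Mukai}
The parameters $(a,b,c,d)=(1,\,st,\,(1-s)(1-t),\,0)$ satisfy Assumption~\ref{ass}~(1). For these parameters, there is an isomorphism $X'/\langle\epsilon'\rangle\simeq S$, defined over $\R$, which maps $D_{23}$ to $C$.
\end{proposition}

\begin{proof}
The first statement follows from
\[
\prod(\alpha\pm\beta\pm\gamma)=(a+b-c)^2-4ab=(s-t)^2\ne0.
\]
Consider the following rational functions on $X'$:
\[
\rho_0:=\frac{\xi}{\xi'},\qquad \rho_1:=\frac{\xi-1}{\xi'-1},\qquad \rho_2:=\frac{\xi-s}{\xi'-t},\qquad w:=\frac{\eta}{\eta'}.
\]
They satisfy
\[
w^2=\rho_0\rho_1\rho_2,\qquad(\rho_0-\rho_1)\xi'=1-\rho_1,\qquad(\rho_0-\rho_2)\xi'=s-t\rho_2.
\]
In particular, they generate the function field $\C(X')=\C(\xi,\xi',w)$. Eliminating $\xi'$ gives
\[
-\rho_2-\rho_0\rho_1+s\rho_1+t\rho_0\rho_2+(1-s)\rho_0+(1-t)\rho_1\rho_2=0.
\]
After division by $w$, this is equation \eqref{eq-X}, term by term, for
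\[
x:=-\rho_2/w,\qquad y:=s\rho_1/w,\qquad z:=(1-s)\rho_0/w.
\]
As $xyz=s(s-1)/w$, the functions $x,y,z$ also generate $\C(X')$. They define over $\R$ a birational map between the K3 surfaces $X'$ and $X$, hence an isomorphism.

The divisor of $\rho_i$ is $R_i-R_3$, where
\[
R_i:=2(F_i-E_i)+\sum_{j\ne i}(C_{ji}-C_{ij}).
\]
Along $C_{32}$, the functions $\rho_0,\rho_1,\rho_2,w$ thus have orders $1,1,2,2$, and $x,y,z$ have orders $0,-1,-1$. So $C_{32}$ is mapped to $C$.

Since $\epsilon'$ changes the sign of each $R_i$, it changes the signs of the divisors of $x,y,z$. It therefore has the form $(x,y,z)\mapsto(a'/x,b'/y,c'/z)$ for some constants $a',b',c'$. Such a map preserves \eqref{eq-X} only if $(a',b',c')=\pm(a,b,c)$. With the minus sign, it would fix the point $(\sqrt{-a},\sqrt{-b},\sqrt{-c})\in X$. Hence $\epsilon'=\epsilon$.
\end{proof}

Here $r=st$ and $b-c=s+t-1$. So Theorem~\ref{thm-main} applies to Mukai's surface whenever $s+t\ne1$ and $st$ is not an algebraic integer. This includes the algebraically independent pairs $(s,t)$ of \cite[Theorem 6.4]{DGLOWY}.

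In that theorem, the real point $A\in C$ is assumed to lie on no other irreducible curve of negative self-intersection, and to be fixed by no automorphism which preserves $C$ and acts non-trivially on it. If $g(A)=A$, the first condition gives $g(C)=C$, and the second then gives $g\in\Ine(S,C)$. Thus \eqref{eq-general} holds. Moreover $x(A)\ne0,\infty$, because $f$ fixes these two points. Both assertions of \cite[Theorem 6.4]{DGLOWY} therefore follow from Theorem~\ref{thm-main}.

\end{document}
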